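# Sharp bounds for influential coalitions in sets of small measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourgain, Kahn and Kalai proved that if $A\subseteq\{0,1\}^n$ has measure at least $n^{-K}$, then some coalition of $(1/2-\delta(K))n$ coordinates can force the input into $A$ with probability $0.9$. We show that $O(n\log\log n/\log n)$ coordinates suffice, and that this is optimal for $K\ge1$. For coalitions of size $(1/2-\delta)n$, we show that the critical measure is $\exp(-n^{1-\log_2(1+2\delta)+o(1)})$. For coalitions of size $n/2$ it is $\exp(-\Theta(n(\log\log n/\log n)^2))$. To this precision, these results answer both questions posed in their paper.

## 1. Introduction

Let $\mu$ be the uniform measure on $\{0,1\}^n$. For $A\subseteq\{0,1\}^n$ and $S\subseteq[n]$, put
$$J_S(A)=\mu\{x:\ \text{some } y\in A\text{ agrees with } x \text{ outside } S\}.$$
This is the quantity $J_S^+(1_A)$ of [BKK]. We study
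$$M(n,\sigma,L)=\min_{\mu(A)\ge e^{-L}}\ \max_{|S|\le\sigma}J_S(A).$$

### Previous results

For $L\ge1$, the Sauer–Shelah lemma [Sa, Sh] gives a coalition of size $n/2+O(\sqrt{nL})$ with $J_S=1$. Iterating the theorem of Kahn, Kalai and Linial [KKL] gives a coalition of size $O(nL/\ln n)$ with $J_S\ge0.9$. The latter bound is informative only when $L=O(\ln n)$.

Bourgain, Kahn and Kalai [BKK, Theorem 1.3] proved that for every $K$ there is $\delta=\delta(K)>0$ with
$$M\big(n,(\tfrac12-\delta)n,\,K\ln n\big)\ge0.9. \tag{1}$$
In the other direction, they showed [BKK, BKK2] that for each $\delta>0$ there are $C,c,\alpha>0$ with
$$M\big(n,(\tfrac12-\delta)n,\ln2\big)\le1-n^{-C},\qquad M\big(n,(\tfrac12-\delta)n,n^{1-c}\big)\le\exp(-n^\alpha).$$
Thus the critical value of $L$ was only known to lie between $\Omega(\ln n)$ and $n^{1-c}$. The two questions ending Section 2 of [BKK] ask for the critical measure for coalitions of size $(1/2-\delta)n$ and of size $n/2$.

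I know of no later improvement of (1). Alon, Moshkovitz and Solomon [AMS] essentially solved the corresponding trace problem for much smaller sets, with $|A|\le 2^{n^{o(1)}}$. The recent coalition theorems of Chattopadhyay and Gurumukhani [CG] and Friedgut [Fri] treat large alphabets. They force *one of* the two outputs, so they give no information here when $\mu(A)$ is small.

### New results

**Theorem 1.** *Fix $0<\delta<1/2$ and a real number $\lambda<1$, and put $r=\log_2(1+2\delta)$. If $L=n^{\lambda+o(1)}$, then*
$$\ln\frac1{M(n,(\frac12-\delta)n,L)}=n^{\,1-(1-\lambda)/r+o(1)}.$$
*In particular, $M\to1$ if $\lambda<1-r$, and $M\to0$ if $\lambda>1-r$.*

For example, measure $\exp(-n^{0.97})$ guarantees a coalition of size $0.49n$ with $J_S\to1$. Measure $\exp(-n^{0.15})$ guarantees one of size $0.1n$. For sets of measure $1/2$, the setting of Chor's conjecture in [BKK], the optimal failure probability is $n^{1-1/r+o(1)}$.

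**Theorem 2.** *There is an absolute constant $C$ such that, for all large $n$ and all $\ln n\le L\le n^{1/3}$,*
$$M\Big(n,\frac{Cn\ln L}{\ln n},L\Big)\ge1-\frac1L,\qquad M\Big(n,\frac{n\ln L}{10\ln n},L\Big)\le\frac2{\sqrt L}.$$

So the coalition size in (1) can be reduced to $O(n\ln\ln n/\ln n)$. This order is optimal for every fixed $K\ge1$.

**Theorem 3.** *Let $\Lambda=n(\ln\ln n/\ln n)^2$. There are absolute constants $c,C>0$ such that, for all large $n$,*
$$M(n,n/2,c\Lambda)\ge1-1/n,\qquad M(n,n/2,C\Lambda)\le\exp(-n^{1/3}).$$

### Method and credit

The arguments in [KKL, BKK] apply hypercontractivity to indicator functions and their derivatives. We instead consider the $L^b\to L^a$ norm of a noise operator *restricted to functions supported on $A$*, and we study a function attaining that norm. Its derivatives are again supported on $A$, so they obey the same restricted inequality. The tiny measure of $A$ then cancels from the estimates. It enters only in bounding the number of coordinates we must delete.

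Several ingredients are known. The one-sided noise operator appears, for example, in [AK]. Exchanging a bias for a random coalition is a standard device, used also in [Fri]. Lemma 10 is an instance of the Ahlswede–Gács principle [AG] on hypercontractivity for large exponents, and we prove the version we need directly. Our examples are monotone variants of the random CNFs of [BKK].

## 2. Preliminaries

We identify $\{0,1\}^V$ with the subsets of $V$. Let $\mu_\theta$ be the product measure in which each coordinate equals $1$ with probability $\theta$, so that $\mu=\mu_{1/2}$. A *down-set* is a nonempty family closed under taking subsets. For a down-set $A\subseteq\{0,1\}^V$ and $T\subseteq V$, put
$$A[T]=\{x\in A:x\subseteq T\},$$
regarded as a down-set in $\{0,1\}^T$. When $V=[n]$, we have $J_{[n]\setminus T}(A)=\mu(A[T])$.

We use three standard facts.

* **Compression** [Al, Fra]. For every nonempty $A\subseteq\{0,1\}^n$ there is a down-set $A^*$ with $|A^*|=|A|$ and $J_S(A^*)\le J_S(A)$ for all $S$. Hence it suffices to consider down-sets.
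* **Harris's inequality** [Ha]. Down-sets satisfy $\mu_\theta(A\cap B)\ge\mu_\theta(A)\mu_\theta(B)$.
* **Chernoff–Hoeffding bounds.** If $X$ is binomial with $m$ trials, then $\Pr(X\le\mathbb EX-w)\le e^{-2w^2/m}$ for $w\ge0$, and $\Pr(X\le\mathbb EX/2)\le e^{-\mathbb EX/8}$.

For a down-set $B\subseteq\{0,1\}^T$, let $d(B)$ be the expected Hamming distance from a uniformly random point to $B$.

**Lemma 4.** *If $|T|\le n$, then $\mu(B)\ge1-d(B)$ and $\ln(1/\mu(B))\le4d(B)\ln(n+1)$.*

*Proof.* Write $d=d(B)$. The first bound is Markov's inequality. If $d\le1/2$, it gives $\ln(1/\mu(B))\le2d$, which suffices.

Suppose $d>1/2$. At least half the cube lies within distance $2d$ of $B$, and a ball of radius $2d$ has at most $(n+1)^{2d}$ points. So $\mu(B)\ge\frac12(n+1)^{-2d}\ge(n+1)^{-4d}$. ∎

**Lemma 5.** *Let $A\subseteq\{0,1\}^n$ be a down-set with $\mu(A)\ge e^{-L}$, and let $1/2<q<1$. There is $V\subseteq[n]$ with*
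$$|V|\ge\frac n{2q}-\sqrt{n(L+1)},\qquad \mu_q(A[V])\ge e^{-2L}.$$

*Proof.* Put $t=e^{-L}$. Include each coordinate in $V$ independently with probability $1/(2q)$. Then $\mathbb E\,\mu_q(A[V])=\mu(A)\ge t$. The probability $\pi$ that $V$ violates the size bound is at most $e^{-2(L+1)}\le t/2$. If every $V$ of the required size had $\mu_q(A[V])<t^2$, then
$$\mathbb E\,\mu_q(A[V])<t^2+\pi(1-t^2)\le t^2+t(1-t)=t,$$
a contradiction. ∎

Given a function $g$ on a cube and a coordinate $i$, write $g_0,g_1$ for its restrictions to $x_i=0$ and $x_i=1$. Put $\partial_ig=g_0-g_1$. These are functions of the remaining coordinates.

**Lemma 6.** *Let $1/2<s<1$ and $a\ge1$. Let $B\subseteq\{0,1\}^T$ be a down-set. Suppose that $g\ge0$ vanishes off $B$, that $\|g\|_{L^a(\mu_s)}=1$, and that $\|\partial_ig\|_{L^a(\mu_s)}\le\eta$ for every $i$. Then*
$$d(B)\le|T|\Big(\frac{a\eta}{s-1/2}\Big)^a.$$

*Proof.* Let $Y$ have density $g^a$ with respect to $\mu_s$, so that $Y\in B$ almost surely. Fix $i$. The coordinates $(Y_j)_{j\ne i}$ have density $W=(1-s)g_0^a+sg_1^a$. Put
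$$P_i=\Pr\big(Y_i=1\mid (Y_j)_{j\neq i}\big)=sg_1^a/W.$$
Since $W\ge(1-s)\max(g_0,g_1)^a$, wherever $W>0$ we have
$$|P_i-s|=\frac{s(1-s)|g_1^a-g_0^a|}{W}\le\frac{a(1-s)\max(g_0,g_1)^{a-1}|\partial_ig|}{W}\le\frac{a|\partial_ig|}{W^{1/a}}.$$
Hence $\mathbb E|P_i-s|^a\le(a\eta)^a$.

Order $T$, and let $Q_i=\Pr(Y_i=1\mid (Y_j)_{j<i})$. This is a conditional expectation of $P_i$. By the inequalities of Jensen and Markov,
$$\Pr(Q_i<1/2)\le\big(a\eta/(s-1/2)\big)^a.$$

Generate $Y$ sequentially from independent uniform variables $U_i\in[0,1]$ by setting $Y_i=1_{\{U_i\le Q_i\}}$. Put $Z_i=1_{\{U_i\le1/2\}}$. Then $Z$ is uniform and $Z\cap Y\in B$. Also, $i\in Z\setminus Y$ is possible only if $Q_i<1/2$. Thus $d(B)\le\sum_i\Pr(Q_i<1/2)$. ∎

## 3. The restricted norm

Fix $1/2<s<q<1$ and $2\le b<a$, and put
$$\tau=\frac{1-q}{1-s}\in(0,1).$$
From now on, **$\|\cdot\|_b$ is taken with respect to $\mu_q$, and $\|\cdot\|_a$ with respect to $\mu_s$.**

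For $\kappa>0$, call $(s,q,b,a,\kappa)$ *admissible* if, for all $u,v\ge0$,
$$\Big[(1-s)\big(\tau u+(1-\tau)v\big)^a+sv^a\Big]^{b/a}+\kappa|u-v|^b\le(1-q)u^b+qv^b. \tag{2}$$
We assume admissibility throughout this section and verify it in Section 4.

Given a point $y$ of a cube, form $X\supseteq y$ by independently changing each zero of $y$ to one with probability $1-\tau$. Define $Nf(y)=\mathbb Ef(X)$. If $y\sim\mu_s$, then $X\sim\mu_q$. If $f$ vanishes off a down-set, then so does $Nf$. For any coordinate $i$,
$$(Nf)_1=Nf_1,\qquad (Nf)_0=N\big(\tau f_0+(1-\tau)f_1\big),\qquad \partial_iNf=\tau N\partial_if. \tag{3}$$

For a down-set $B$, define
$$\rho(B)=\max\big\{\|Nf\|_a:\ f\text{ is real-valued, vanishes off }B,\text{ and }\|f\|_b=1\big\}.$$
Since $|Nf|\le N|f|$, the maximum is attained by a nonnegative function. We call such a function an *extremizer* for $B$.

**Lemma 7.** *Let $f$ be an extremizer for a down-set $B\subseteq\{0,1\}^T$. Let $i\in T$ and $B'=B[T\setminus\{i\}]$. Then*
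$$\Big(\frac{\rho(B)}{\rho(B')}\Big)^b\le1-\kappa\|\partial_if\|_b^b \tag{4}$$
*and*
$$\|\partial_iNf\|_a\le\tau\rho(B')\|\partial_if\|_b. \tag{5}$$
*Moreover, $\mu_q(B)\le\rho(B)\le1$.*

*Proof.* Since $B$ is a down-set, both $f_0$ and $f_1$ vanish off $B'$. So do $\partial_if$ and $h=\tau f_0+(1-\tau)f_1$. Thus (5) follows from (3).

For (4), we use (3), then the triangle inequality in $L^{a/b}$ of a two-point space, and then (2) pointwise:
$$\begin{aligned}
\rho(B)^b&=\big[(1-s)\|Nh\|_a^a+s\|Nf_1\|_a^a\big]^{b/a}\\
&\le\rho(B')^b\big[(1-s)(\mathbb E_{\mu_q}h^b)^{a/b}+s(\mathbb E_{\mu_q}f_1^b)^{a/b}\big]^{b/a}\\
&\le\rho(B')^b\,\mathbb E_{\mu_q}\Big[\big((1-s)h^a+sf_1^a\big)^{b/a}\Big]\\
&\le\rho(B')^b\big(1-\kappa\|\partial_if\|_b^b\big).
\end{aligned}$$
In particular, deleting a coordinate never decreases $\rho$. In dimension zero $\rho=1$, so $\rho(B)\le1$. Finally, $\|N1_B\|_a\ge\mathbb E_{\mu_s}N1_B=\mu_q(B)$ and $\|1_B\|_b\le1$, which gives $\rho(B)\ge\mu_q(B)$. ∎

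All three positive results come from the following proposition.

**Proposition 8.** *Let $A\subseteq\{0,1\}^n$ be a down-set with $\mu(A)\ge e^{-L}$, and let $0<\gamma\le1$. There is $T\subseteq[n]$ with*
$$|T|\ge\frac n{2q}-\sqrt{n(L+1)}-\frac{2L}\gamma \tag{6}$$
*such that $B=A[T]$ satisfies*
$$\rho(B[T\setminus\{i\}])\le e^\gamma\rho(B)\qquad\text{for all }i\in T. \tag{7}$$
*If $f$ is an extremizer for $B$ and $D=\max_{i\in T}\|\partial_if\|_b$ (with $D=0$ if $T=\emptyset$), then*
$$D^b\le\frac{b\gamma}\kappa,\qquad d(B)\le n\Big(\frac{3a\tau D}{s-1/2}\Big)^a. \tag{8}$$

*Proof.* Take $V$ from Lemma 5. Choose $T\subseteq V$ maximizing
$$\ln\rho(A[T])+\gamma|T|.$$
Comparing $T$ with $V$ and using Lemma 7 gives
$$\gamma|V\setminus T|\le\ln\rho(A[T])-\ln\rho(A[V])\le2L.$$
This proves (6). Comparing $T$ with $T\setminus\{i\}$ proves (7).

By (4) and (7), $\kappa D^b\le1-e^{-b\gamma}\le b\gamma$. The function $g=Nf/\rho(B)$ is nonnegative, vanishes off $B$, and has $\|g\|_a=1$. By (5) and (7), $\|\partial_ig\|_a\le e^\gamma\tau D\le3\tau D$ for all $i$. Now apply Lemma 6. ∎

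## 4. Two-point inequalities

The first lemma is the standard one-variable hypercontractive estimate; see [OD, Chapters 9–10].

**Lemma 9.** *For $b=2$, inequality (2) holds with*
$$\kappa=(1-q)\big[q-(a-1)(1-s)^{2/a-1}s\tau\big].$$

*Proof.* Let $m=(1-q)u+qv$. We may assume $m>0$. Consider the random variable equal to $\tau u+(1-\tau)v$ with probability $1-s$, and to $v$ otherwise. It has the form $m+\xi$, where
$$\mathbb E\xi=0,\qquad \mathbb E\xi^2=s(1-s)\tau^2(u-v)^2.$$
For $0\le t\le1$, put $w=m+t\xi\ge0$ and $\phi(t)=(\mathbb Ew^a)^{2/a}$. Then $\phi'(0)=0$. Dropping a nonpositive term and applying Hölder's inequality gives
$$\phi''(t)\le2(a-1)(\mathbb Ew^a)^{2/a-1}\,\mathbb E[w^{a-2}\xi^2]\le2(a-1)\|\xi\|_a^2.$$
Since $\xi^2\le\mathbb E\xi^2/(1-s)$ pointwise, we have $\|\xi\|_a^2\le(1-s)^{2/a-1}\mathbb E\xi^2$. Therefore
$$\phi(1)\le m^2+(a-1)(1-s)^{2/a-1}s(1-s)\tau^2(u-v)^2.$$
The right side of (2) equals $m^2+q(1-q)(u-v)^2$. The claim follows from $(1-s)\tau=1-q$. ∎

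The sharp exponent in Theorem 1 requires large $b$.

**Lemma 10.** *Let $1/2<s<q<1$ and $1<R<\ln s/\ln q$. For every sufficiently large $b$ there is $\kappa>0$ such that $(s,q,b,Rb,\kappa)$ is admissible.*

*Proof.* By homogeneity and continuity, we may take $v=1$ and $u=e^{y/b}$ with $y\in\mathbb R$. Put $m_b(y)=b\ln(1-\tau+\tau e^{y/b})$. The logarithm of the ratio of the right side of (2) to the first term on its left is
$$\Psi_b(y)=\ln\big(q+(1-q)e^y\big)-\frac1R\ln\big(s+(1-s)e^{Rm_b(y)}\big).$$
Let $\Psi$ be the same expression with $\tau y$ in place of $m_b(y)$, and put $\omega=R\tau$. Note that $\Psi(0)=0$.

*Step 1: $\Psi''(0)>0$, and $\Psi(y)>0$ for $y\ne0$.* We have
$$\Psi'(y)=(1-q)\Big[\frac1{qe^{-y}+1-q}-\frac1{se^{-\omega y}+1-s}\Big].$$
This is a smooth positive function times
$$\chi(y)=se^{-\omega y}-qe^{-y}+q-s.$$
The function $\varphi(x)=x\ln(1/x)/(1-x)$ is increasing on $(0,1)$, since $\varphi'(x)=(\ln(1/x)-1+x)/(1-x)^2>0$. Hence
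$$s\omega<s\tau\frac{\ln s}{\ln q}=q\,\frac{\varphi(s)}{\varphi(q)}<q.$$
So $\chi(0)=0$ and $\chi'(0)=q-s\omega>0$. This gives $\Psi'(0)=0$ and $\Psi''(0)>0$.

The derivative $\chi'(y)=e^{-y}(q-s\omega e^{(1-\omega)y})$ has at most one zero. Since $\chi(y)\to q-s>0$ as $y\to\infty$, it follows that $\chi>0$ on $(0,\infty)$. Thus $\Psi>0$ there.

On $(-\infty,0)$, the function $\chi$ is negative near $0$ and changes sign at most once. So on this interval $\Psi$ is either decreasing, or first increasing and then decreasing. Its limit at $-\infty$ is $\ln q-R^{-1}\ln s>0$, and $\Psi(0)=0$. Hence $\Psi>0$ on $(-\infty,0)$ as well.

*Step 2: for large $b$ there is $c\in(0,1]$ with $\Psi_b(y)\ge c\min(y^2,1)$ for all $y$.* Fix $Y\ge1$ so large that
$$\ln q-\tfrac1R\ln\big(s+(1-s)e^{-\omega Y}\big)>0,\qquad \ln(1-q)+(1-\tau)Y>0.$$
We have $m_b(0)=0$, $m_b'(0)=\tau$, $0<m_b'<1$ and $m_b''=m_b'(1-m_b')/b$. Hence $m_b(y)\to\tau y$ and $\Psi_b\to\Psi$ in $C^2[-Y,Y]$ as $b\to\infty$.

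By Step 1, $\Psi(y)\ge c_0y^2$ on $[-Y,Y]$ for some $c_0>0$. The difference $\Psi_b-\Psi$ and its derivative vanish at $0$. So for large $b$ we have $\Psi_b(y)\ge c_0y^2/2$ on $[-Y,Y]$.

Both $m_b(y)$ and $y-m_b(y)$ are increasing. Therefore
$$\Psi_b(y)\ge\ln q-\tfrac1R\ln\big(s+(1-s)e^{Rm_b(-Y)}\big)\qquad(y\le-Y),$$
$$\Psi_b(y)\ge\ln(1-q)+y-m_b(y)\ge\ln(1-q)+Y-m_b(Y)\qquad(y\ge Y).$$
By the choice of $Y$, both lower bounds are positive for large $b$.

*Step 3: conclusion.* The right side of (2) minus the first term on its left equals
$$\big(q+(1-q)u^b\big)\big(1-e^{-\Psi_b(y)}\big)\ge(1-q)\max(u,1)^b\cdot\frac c2\min(y^2,1).$$
Also $|u-1|=\max(u,1)(1-e^{-|y|/b})\le\max(u,1)\min(|y|,1)$. Since $b\ge2$, inequality (2) holds with $\kappa=(1-q)c/2$. ∎

## 5. Finding the coalitions

Throughout this section, $A$ is a down-set with $\mu(A)\ge e^{-L}$ and $n$ is large. The coalition is $S=[n]\setminus T$, with $T$ given by Proposition 8. Thus $J_S(A)=\mu(B)$.

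### Theorem 1: lower bound on $M$

Fix $1<R<1/r$. The number $q_0=1/(1+2\delta)$ lies in $(1/2,1)$ and satisfies $\ln(1/2)/\ln q_0=1/r$. We can therefore fix $1/2<s<q<q_0$ with $R<\ln s/\ln q$. Fix $b$, $a=Rb$ and $\kappa$ by Lemma 10.

Write $1/(2q)=1/2+\delta+2\beta$, where $\beta>0$, and take $\gamma=2L/(\beta n)$. Since $L=o(n)$, we have $\gamma\le1$, and (6) gives $|T|\ge(1/2+\delta)n$. By (8), $d(B)=O(n\gamma^R)$. Lemma 4 then gives
$$\ln\frac1{J_S(A)}=O\big(n(L/n)^R\ln n\big)=n^{1-(1-\lambda)R+o(1)},$$
uniformly in $A$. Since $R<1/r$ was arbitrary, $\ln(1/M)\le n^{1-(1-\lambda)/r+o(1)}$. ∎

### Theorem 2: first inequality

Put $\varepsilon=24\ln L/\ln n$, and let $\varepsilon_0>0$ be a small absolute constant. If $\varepsilon>\varepsilon_0$, then $S=[n]$ works provided $C\ge24/\varepsilon_0$. Otherwise take
$$s=\tfrac12+\varepsilon,\quad q=\tfrac12+2\varepsilon,\quad b=2,\quad a=2+\varepsilon,\quad \gamma=\frac L{\varepsilon n}\le1.$$
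Both $\tau$ and $s/q$ equal $1-2\varepsilon+O(\varepsilon^2)$. Also $(1-s)^{2/a-1}=1+\frac{\ln2}2\varepsilon+O(\varepsilon^2)$. So the constant in Lemma 9 is
$$\tfrac14\big(3-\tfrac{\ln2}2\big)\varepsilon+O(\varepsilon^2)\ge\varepsilon/2,$$
and we may use $\kappa=\varepsilon/2$.

By (6), $|S|\le4\varepsilon n+\sqrt{n(L+1)}+2\varepsilon n\le7\varepsilon n$. By (8), $D^2\le4L/(\varepsilon^2n)$ and
$$d(B)\le n(9D/\varepsilon)^{2+\varepsilon}\le H\,(H/n)^{\varepsilon/2},\qquad\text{where } H=324L/\varepsilon^4.$$
Since $\varepsilon\ge24/\ln n$, we have $H\le L(\ln n)^4\le\min(L^5,\sqrt n)$. Hence $d(B)\le L^5n^{-\varepsilon/4}=1/L$. Lemma 4 completes the proof. ∎

### Theorem 3: first inequality

Take
$$\tau=\frac{\ln\ln n}{1000\ln n},\quad s=\frac34,\quad q=1-\frac\tau4,\quad b=2,\quad a=\frac1{100\tau},\quad\gamma=\frac\tau{10},\quad L=\frac{\tau^2n}{1000}.$$
Thus $L=10^{-9}\Lambda$. The constant in Lemma 9 is at least $\frac\tau4(q-0.03)$, so we may use $\kappa=\tau/5$. Proposition 8 gives $D\le1$ and
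$$|T|\ge\frac n2+\frac{\tau n}8-\frac{\tau n}{30}-\frac{\tau n}{50}\ge\frac n2.$$

We now improve the bound on $D$ to $O(\sqrt\tau)$, using the first-order condition for the extremizer $f$. Choose $i$ with $\|\partial_if\|_2=D$, and write
$$\rho=\rho(B),\quad B'=B[T\setminus\{i\}],\quad g=Nf,\quad h=\tau f_0+(1-\tau)f_1,\quad G=\|g_0\|_a/\rho.$$
Inner products below are with respect to $\mu_q$.

If $\phi$ vanishes off $B$, then $\|N(f+t\phi)\|_a/\|f+t\phi\|_2$ is maximal at $t=0$. Differentiating gives
$$\mathbb E_{\mu_s}[g^{a-1}N\phi]=\rho^a\langle f,\phi\rangle.$$
Take $\phi_1=0$ and $\phi_0=\psi$, where $\psi$ is any function vanishing off $B'$. By (3) and $(1-s)\tau=1-q$,
$$\mathbb E_{\mu_s}[g_0^{a-1}N\psi]=\rho^a\langle f_0,\psi\rangle.$$
First take $\psi=h$, so that $N\psi=g_0$. Then take $\psi=f_0$, and apply Hölder's inequality and (7). These two choices give
$$\langle f_0,h\rangle=G^a,\qquad\|f_0\|_2\le e^\gamma G^{a-1}. \tag{9}$$

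The number $\rho=\|g\|_a$ lies between $\|g_0\|_a$ and $\|g_1\|_a$. So (5) and (7) give
$$|G-1|\le\|\partial_ig\|_a/\rho\le2\tau D,\qquad |G^a-1|\le e^{D/50}-1\le D/25.$$
Since $D\le1$, (9) yields $\|f_0\|_2^2\le G^{2a}+O(\tau)$. Also
$$\|h\|_2\le\|f_1\|_2+\tau D\le q^{-1/2}+\tau=1+O(\tau).$$
Combining these estimates,
$$(1-\tau)^2D^2=\|f_0-h\|_2^2\le G^{2a}-2G^a+1+O(\tau)\le\frac{D^2}{625}+O(\tau).$$
Hence $D=O(\sqrt\tau)$, and so $D\le\tau^{1/3}$ for large $n$.

For large $n$ we also have $\ln(1/\tau)\ge0.6\ln\ln n$. Therefore (8) gives
$$d(B)\le n(0.12D)^a\le n\exp\Big(-\frac{\ln(1/\tau)}{300\tau}\Big)\le\frac1n.$$
Lemma 4 completes the proof. ∎

## 6. Matching constructions

**Lemma 11.** *Let $1/3\le p\le1$, and let $k\ge1$ be an integer with $k^2\le n/6$. There is a down-set $A\subseteq\{0,1\}^n$ with the following properties.*

* *(a) For $0<\theta\le1/2$, we have $\mu_\theta(A)\ge\exp(-42n(\theta/p)^k)$.*
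* *(b) If $|T|\ge pn+w$ with $w\ge0$, then $\mu(A[T])\le\exp(-2^{-k}w/k)$.*
* *(c) If $|T|\ge pn$, then $\mu(A[T])\le(2^k+1764\,k^2p^{-2k})/n$.*

*Proof.* Let $m=\lceil20np^{-k}\rceil\le21np^{-k}$. Choose independent uniformly random $k$-subsets $E_1,\dots,E_m$ of $[n]$.

If $|U|\ge pn$, then $\Pr(E_j\subseteq U)\ge(p-k/n)^k\ge p^k/2$. So $U$ contains at least $10n$ of the $E_j$ in expectation. By Chernoff's bound and a union bound, the following fails with probability at most $2^ne^{-10n/8}<1/2$:
$$\text{every } U \text{ with } |U|\ge pn \text{ contains } E_j \text{ for at least } n \text{ indices } j. \tag{10}$$
For $j\ne l$, counting the subsets of $E_j\cap E_l$ gives $\mathbb E\,2^{|E_j\cap E_l|}\le(1+k/n)^k\le1+2k^2/n$. By Markov's inequality, with probability at least $1/2$,
$$\sum_{j\ne l}\big(2^{|E_j\cap E_l|}-1\big)\le4m^2k^2/n, \tag{11}$$
where the sum is over ordered pairs. Fix sets satisfying (10) and (11). Let $A$ consist of all subsets of $[n]$ containing no $E_j$.

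(a) Harris's inequality gives $\mu_\theta(A)\ge(1-\theta^k)^m\ge e^{-2m\theta^k}$.

(b) Take a maximal family of pairwise disjoint sets $E_j$ inside $T$. By (10), it leaves fewer than $pn$ elements of $T$ uncovered, so it has more than $w/k$ members. Thus $\mu(A[T])\le(1-2^{-k})^{w/k}$.

(c) Choose $n$ indices $j$ with $E_j\subseteq T$. Let $X$ count those for which $E_j$ lies in a uniformly random subset of $T$. Then $\mathbb EX=n2^{-k}$, and (11) gives $\operatorname{Var}X\le\mathbb EX+4^{-k}\cdot4m^2k^2/n$. By Chebyshev's inequality,
$$\mu(A[T])\le\Pr(X=0)\le\frac{2^k}n+\frac{4m^2k^2}{n^3}.$$
Now use $m\le21np^{-k}$. ∎

### Theorem 1: upper bound on $M$

Take $p=1/2+\delta-1/\ln n$. Let $k$ be the least positive integer with $42n(2p)^{-k}\le L$. Then
$$k=\Big(\frac{1-\lambda}r+o(1)\Big)\log_2n.$$
By (a), $\mu(A)\ge e^{-L}$. By (b) with $w=n/\ln n$, every $S$ with $|S|\le(1/2-\delta)n$ satisfies
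$$\ln\frac1{J_S(A)}\ge\frac{2^{-k}n}{k\ln n}=n^{1-(1-\lambda)/r+o(1)}.$$
This completes the proof of Theorem 1. ∎

### Theorem 2: second inequality

Take $p=1-\ln L/(10\ln n)$, and choose $k$ with $\sqrt L\le n2^{-k}<2\sqrt L$. Then $k\le\log_2n$ and $p^{-k}\le e^{2k(1-p)}\le L^{0.3}$.

By (a), $\mu(A)\ge\exp(-84L^{0.8})\ge e^{-L}$ for large $n$. By (c) and $L\le n^{1/3}$, every $S$ with $|S|\le(1-p)n$ satisfies
$$J_S(A)\le L^{-1/2}+1764\,k^2L^{0.6}/n\le2L^{-1/2}.$$
This completes the proof of Theorem 2. ∎

### Theorem 3: second inequality

Take $k=\lfloor\frac12\log_2n\rfloor$ and $p=1/2-1/k$. By (b) with $w=n/k$, every $S$ with $|S|\le n/2$ satisfies
$$J_S(A)\le\exp(-\sqrt n/k^2)\le\exp(-n^{1/3}).$$

Put $\xi=(\ln k)/k$ and $\theta=1/2-\xi$. Then
$$(\theta/p)^k=(1-2\xi)^k(1-2/k)^{-k}=O(k^{-2}),$$
so (a) gives $\mu_\theta(A)\ge\exp(-O(n/k^2))$. By the Cauchy–Schwarz inequality,
$$\mu_\theta(A)^2\le\mu(A)\,\mathbb E_\mu\Big[\Big(\frac{d\mu_\theta}{d\mu}\Big)^2\Big]=\mu(A)(1+4\xi^2)^n.$$
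Hence $\ln(1/\mu(A))\le4\xi^2n+O(n/k^2)=O(\Lambda)$. This completes the proof of Theorem 3. ∎
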